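\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Fp}{\mathbb F_p}

\title{On sums and differences of a multiplicative subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\itshape
We give a short self-contained proof that a subgroup $R\subseteq\Fp^*$ of
order $2\le n\ll p^{2/3}$ satisfies
$|R-R|\gg\min\{n^{5/3},\,np^{1/3}(\log n)^{-1/3}\}$, and that the same holds
for $R+R$ with $8/5$ in place of $5/3$. This recovers the answer of Schoen and
Shkredov to a question of Cochrane and Pinner. It implies their main theorem
except in one case, which we do not prove: their second estimate for $R+R$
when $n$ is odd and $p^{10/23}<n<p^{5/9}$.
\end{abstract}

\section{Introduction.}

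Fix a constant $c>0$. Throughout, $p$ is a prime and $R$ is a subgroup of
$\Fp^*$ of order $n$, where $2\le n\le cp^{2/3}$. We write $L=\log_2 n$.
The estimate $|R\pm R|\gg n^{3/2}$ is due to Heath--Brown and Konyagin
\cite{HBK}, and Cochrane and Pinner \cite{CP} asked whether it can be improved
when $n$ is well below $p^{2/3}$. Schoen and Shkredov showed that it can.
Their main theorem \cite[Theorem 1.1]{SS} asserts that
\begin{equation}\label{SS1}
 |R\pm R|\gg\min\{np^{1/3}L^{-1/3},\ n^{3/2}p^{\delta}\}
\end{equation}
for $n\ge p^{\varepsilon}$ and large $p$, with $\delta=\delta(\varepsilon)>0$,
and that for all $n$
\begin{equation}\label{SS2}
 |R\pm R|\gg\min\big\{np^{1/3}L^{-1/3},\
 \max\{n^{7/3}p^{-1/3}L^{-2/3},\ n^{27/14}p^{-1/7}L^{-4/7}\}\big\}.
\end{equation}
We obtain the following bounds by a simpler argument.

\begin{theorem}\label{main}
For $R$ as above,
\begin{align}
 |R-R|&\gg\min\{n^{5/3},\ np^{1/3}L^{-1/3}\},\label{diff}\\
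 |R+R|&\gg\min\{n^{8/5},\ np^{1/3}L^{-1/3}\}.\label{sum}
\end{align}
\end{theorem}

Theorem \ref{main} gives \eqref{SS1} for both signs, with the explicit value
$\delta=\varepsilon/10$. It gives \eqref{SS2} for $R-R$ in all cases, and for
$R+R$ unless
\begin{equation}\label{window}
 n \text{ is odd}\quad\text{and}\quad p^{10/23}<n<p^{5/9}.
\end{equation}
\emph{In the case \eqref{window} we do not prove \eqref{SS2} for the sumset.}
The argument in \cite{SS} is carried out for differences only, and it does not
seem to cover this case either; see the remark at the end of the paper.

The closest later results are those of Shkredov and Vyugin \cite{SV}, who
obtained $|R-R|\gg n^{5/3}L^{-1/2}$ for $n\ll p^{1/2}$, and of Hart
\cite{Hart}, who extended a result of Shkredov to get \eqref{sum} with
$n^{8/5}L^{-3/10}$ in place of $n^{8/5}$. Theorem \ref{main} removes both
logarithmic losses. Like \cite{SS}, these papers pass through the sumsets of
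$R$ with the sets $R\cap(R-s)$, the third energy, and an inclusion of Katz and
Koester \cite{KK}. To finish, \cite{SS} uses Fourier analysis and the theorem
of Bourgain, Glibichuk and Konyagin \cite{BGK}, \cite{SV} uses a convolution
estimate for three $R$--invariant sets, and \cite{Hart} uses that estimate
together with Fourier analysis. We need none of these finishing tools, nor the
recent incidence theorem of Lewko \cite{Lewko}. Our only input is one
classical application of Stepanov's method, which we prove in full.

Here is the whole argument for differences when $n\le\sqrt p$. Call
$(z^n,(z-1)^n)$ the \emph{type} of $z\in\Fp\setminus\{0,1\}$. By Stepanov's
method, for $j\le n^2$ the $j$th most frequent type occurs
$O(n^{2/3}j^{-1/3})$ times. For distinct $x,y\in R\setminus\{1\}$ put
\begin{equation}\label{zz}
 z=\frac{1-y}{x-y},\quad z'=xz,\qquad\text{so that}\qquad
 z-1=\frac{1-x}{x-y},\quad z'-1=y(z-1).
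\end{equation}
Then $z$ and $z'$ have the same type, and together they determine $(x,y)$.
This type depends only on the cosets of $1-x$, $1-y$ and $x-y$. So if $R-R$
meets $k$ cosets of $R$, at most $k^3$ types arise. Either $k^3>n^2$, or
\[
 (n-1)(n-2)\ll\sum_{j\le k^3}\big(n^{2/3}j^{-1/3}\big)^2\ll n^{4/3}k .
\]
In both cases $k\gg n^{2/3}$, that is, $|R-R|\gg n^{5/3}$. Larger subgroups
and sumsets are handled by the same count and the Cauchy--Schwarz inequality.

The substitution \eqref{zz} is due to Wilson \cite{Wilson}, who used it to
compute the variance of cyclotomic numbers (see \cite[Lemma 2.1]{BHKM}).
Shkredov applied the same Stepanov bound to count ratios such as $z$ in
\cite{Sh1}, and exploited the fact that both $z$ and $z-1$ are ratios of
differences in \cite{Sh2}. What we add is the observation that Wilson's count
is supported on few types, and that this alone forces growth.

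The constants implied by $\ll$, $\gg$ and $O$ depend at most on $c$. Since
$|R\pm R|\ge n$, Theorem \ref{main} is trivial for bounded $n$. In proving it
we therefore assume that $n$ is sufficiently large.

\section{Known results.}

Two elements of $\Fp^*$ lie in the same coset of $R$ exactly when their $n$th
powers agree. For $\theta\in(\Fp^*)^2$ let $\nu(\theta)$ be the number of $z$
of type $\theta$, and list these numbers as $\nu_1\ge\nu_2\ge\cdots$.
The next lemma is a form of an estimate of Mit'kin \cite{Mitkin} (see also
\cite{Sh1}). The proof is that of Heath--Brown and Konyagin \cite{HBK}.

\begin{lemma}\label{step}
There is a constant $C=C(c)$ such that
\[
 \nu_j\le C\max\{n^{2/3}j^{-1/3},\ n^2/p\}\qquad\text{for }1\le j\le n^2 .
\]
\end{lemma}

\begin{proof}
Put $M=\min\{n,\lfloor p/n\rfloor\}$ and $j_0=\lfloor M^3/(2n)\rfloor$. As
$M\gg\sqrt n$, we have $j_0\ge1$. It suffices to prove
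$\nu_j\ll n^{2/3}j^{-1/3}$ for $j\le j_0$. Indeed, for $j_0<j\le n^2$ we then
have $\nu_j\le\nu_{j_0}\ll n/M\ll\max\{1,n^2/p\}$, while
$1\le n^{2/3}j^{-1/3}$.

Let $j\le j_0$, $B=\lceil(2nj)^{1/3}\rceil\le M$ and $A=\lfloor n/B\rfloor$.
Then
\[
 n/2\le AB\le n,\qquad nB\le p,\qquad 2Aj\le B^2 .
\]
Consider the polynomials
\[
 \Psi(X)=\sum_{0\le a,b<B}P_{ab}(X)\,X^{na}(X-1)^{nb},
 \qquad P_{ab}\in\Fp[X],\quad \deg P_{ab}<A .
\]

We claim that $\Psi\ne0$ unless all $P_{ab}$ vanish. Take the least $b$ for
which some $P_{ab}\neq0$. The polynomial $\sum_aP_{ab}X^{na}=\sum_e q_eX^e$ is
nonzero, has at most $AB\le n$ terms, and has degree less than $nB\le p$. If
$\Psi=0$, it is divisible by $(X-1)^n$. Applying $(X\frac{d}{dX})^h$ and
putting $X=1$, we get $\sum_e q_ee^h=0$ for $0\le h<n$. The exponents $e$ are
distinct modulo $p$, so this is impossible by Vandermonde's determinant.

The operator $D=X(X-1)\frac{d}{dX}$ preserves the form of each summand of
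$\Psi$, acting linearly on $P_{ab}$ and raising its degree by at most one.
Thus $D^h\Psi=\sum P_{abh}X^{na}(X-1)^{nb}$ with $\deg P_{abh}<A+h$. For each
of the $j$ most frequent types $(u,v)$ and each $0\le h<A$, we require
\[
 \sum_{a,b}P_{abh}(X)\,u^av^b=0\quad\text{in }\Fp[X].
\]
These are fewer than $2A^2j\le AB^2$ homogeneous linear conditions on the
$AB^2$ coefficients of the $P_{ab}$, so they hold for some $\Psi\ne0$. If $z$
has one of these types, then $D^h\Psi(z)=0$ for all $h<A$. Since $z\ne0,1$ and
$A<p$, this makes $z$ a root of $\Psi$ of multiplicity at least $A$. Hence
\[
 j\nu_j\le(\deg\Psi)/A\le 2nB/A\le4B^2\ll(nj)^{2/3}.\qedhere
\]
\end{proof}

Call a type $\theta$ \emph{rich} if $\nu(\theta)>Cn^2/p$. Let
$G=\{t^n: t\in R-R,\ t\ne0\}$. For $\gamma=t^n\in G$ let $r(\gamma)$ be the
number of representations $t=a-b$ with $a,b\in R$. The substitution $z=a/b$
shows that $r(\gamma)=\nu(1,\gamma)$. In particular,
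$\sum_\gamma r(\gamma)=n-1$. List the values of $r$ as $r_1\ge r_2\ge\cdots$.

\begin{corollary}\label{cor}
{\rm(a)} If $\Theta$ is a set of at most $n^2$ rich types, then
$\sum_{\theta\in\Theta}\nu(\theta)^2\ll n^{4/3}|\Theta|^{1/3}$.

{\rm(b)} We have $r_j\ll n^{2/3}j^{-1/3}$ and
$\sum_\gamma r(\gamma)^3\ll n^2L$.
\end{corollary}

\begin{proof}
By Lemma \ref{step}, the $j$th largest value of $\nu$ on $\Theta$ is at most
$Cn^{2/3}j^{-1/3}$, which gives (a). For (b), note that $r_j\le\nu_j$ and
$j\le|G|\le\min\{n,p/n\}$. In this range
$n^{2/3}j^{-1/3}\ge np^{-1/3}\gg n^2/p$. The first bound follows, and summing
its cube over $j\le |G|$ gives the second.
\end{proof}

\section{Counting pairs.}

Fix $\xi\in\{1,-1\}$ and put $k=|R-\xi R|/n\ge1$. The nonzero elements of
$R-\xi R$ form at most $k$ cosets of $R$. We now repeat the count from the
introduction, keeping track of the coset of $x-y$ and separating the rich
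types from the others.

\begin{lemma}\label{split}
There are functions $f,g:G\to[0,\infty)$ with $f+g\le r\le3(f+g)$ such that
\begin{align}
 \sum_{\gamma\in H}f(\gamma)&\ll(nk^2|H|)^{1/3}
   \quad\text{for every }H\subseteq G,\label{f}\\
 \sum_{\gamma\in G}g(\gamma)^2&\ll k^2n^2L/p .\label{g}
\end{align}
\end{lemma}

\begin{proof}
By a \emph{pair} we mean $(x,y)$ with $x,y\in\xi R\setminus\{1\}$ and
$x\ne y$. Its \emph{colour} is $(x-y)^n\in G$. Every element has as many
representations as a difference in $\xi R$ as it has in $R$. So the equation
$(x-y)^n=\gamma$ has $nr(\gamma)$ solutions in $(\xi R)^2$. They form
$r(\gamma)$ orbits under multiplication by $R$, and each orbit has at most two
members with $x=1$ or $y=1$. The number of pairs of colour $\gamma$ is
therefore between $(n-2)r(\gamma)$ and $nr(\gamma)$.

Attach $z$ and $z'$ to each pair by \eqref{zz}. If the colour is $\gamma$,
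then $z$ has type
\[
 \theta=\big((1-y)^n/\gamma,\ (1-x)^n/\gamma\big),
\]
and $z'$ has type $\xi^n\theta$. As $1-x$ and $1-y$ are nonzero elements of
$R-\xi R$, \emph{each colour gives rise to at most $k^2$ types $\theta$}. Let
$nf(\gamma)$ be the number of pairs of colour $\gamma$ for which $\theta$ is
rich, and let $ng(\gamma)$ be the number of the other pairs of that colour.
Then $f+g\le r\le3(f+g)$.

In proving \eqref{f} we may assume that $k^2|H|\le n^2$, because
$\sum f\le n$. The pairs with colours in $H$ give rise to a set $\Theta$ of at
most $k^2|H|$ rich types. Since $(z,z')$ determines $(x,y)$,
\[
 n\sum_{\gamma\in H}f(\gamma)
 \le\sum_{\theta\in\Theta}\nu(\theta)\nu(\xi^n\theta)
 \le\sum_{\theta\in\Theta}\nu(\theta^*)^2 ,
\]
where $\theta^*$ is the more frequent of $\theta$ and $\xi^n\theta$. Each
$\theta^*$ is rich and comes from at most two types $\theta$. By Corollary
\ref{cor}(a) the last sum is $O(n^{4/3}(k^2|H|)^{1/3})$, which is \eqref{f}.

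On the pairs counted by $ng(\gamma)$, the element $z$ takes at most
$Ck^2n^2/p$ values. Apply the Cauchy--Schwarz inequality for each $\gamma$ and
sum. This gives
\[
 n^2\sum_\gamma g(\gamma)^2\le \frac{Ck^2n^2}{p}\,N,
\]
where $N$ is the number of ways to choose pairs $(x,y)$ and $(x_1,y_1)$ with
the same colour and the same $z$. For such a choice $u=(x_1-y_1)/(x-y)$ lies
in $R$, and \eqref{zz} gives $1-x_1=u(1-x)$ and $1-y_1=u(1-y)$. In other
words,
\[
 ux-x_1=uy-y_1=u-1 .
\]
This system has at most $n^2$ solutions if $u=1$. It has at most $r(\gamma)^2$
solutions if $(u-1)^n=\gamma$, and there are $r(\gamma)$ such $u\in R$. Hence
$N\le n^2+\sum_\gamma r(\gamma)^3\ll n^2L$, and \eqref{g} follows.
\end{proof}

\noindent{\bf Remark.} The estimate for $N$ is the third energy bound of
\cite{SS} in another guise. It is needed only for large subgroups, since $g=0$
when $Cn^2<p$. For $n\ll\sqrt p$, a bound like \eqref{f} with an extra factor
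$L^{1/2}$ appears in \cite[Section 5]{Hart}.

\section{Proof of Theorem \ref{main}.}

Lemma \ref{split} with $H=G$ and the Cauchy--Schwarz inequality give
\[
 n-1=\sum_\gamma r(\gamma)\ll(nk^2|G|)^{1/3}+n\,(k^2|G|L/p)^{1/2}.
\]
Thus $k^2|G|\gg\min\{n^2,p/L\}$. As $n|G|\le|R-R|$, we conclude that
\begin{equation}\label{mixed}
 |R-\xi R|^2\,|R-R|\gg\min\{n^5,\ n^3p/L\}.
\end{equation}
For $\xi=1$ this is \eqref{diff}.

Now take $\xi=-1$, and list the values of $f$ as $f_1\ge f_2\ge\cdots$. We
have $f_j\le r_j\ll n^{2/3}j^{-1/3}$, while \eqref{f} gives
$f_j\ll(nk^2)^{1/3}j^{-2/3}$. Using the first bound for $j\le J=k^2/n$ and the
second for $j>J$, we get
\[
 \sum_jf_j^2\ll n^{4/3}J^{1/3}+(nk^2)^{2/3}J^{-1/3}=2nk^{2/3}.
\]
The equation $a+b=a'+b'$ has exactly $n^2+n\sum r(\gamma)^2$ solutions in $R$.
By the Cauchy--Schwarz inequality it has at least $n^4/|R+R|=n^3/k$.
Therefore, by \eqref{g},
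\[
 n^2/k\le n+\sum_\gamma r(\gamma)^2\ll nk^{2/3}+k^2n^2L/p .
\]
So $k\gg\min\{n^{3/5},(p/L)^{1/3}\}$, which is \eqref{sum}. \qed

\bigskip

It remains to compare these bounds with those of Schoen and Shkredov.

\begin{corollary}
If $n\ge p^\varepsilon$, then \eqref{SS1} holds for both signs with
$\delta=\varepsilon/10$. The estimate \eqref{SS2} always holds for $R-R$, and
it holds for $R+R$ outside the case \eqref{window}.
\end{corollary}

\begin{proof}
The first claim follows from $n^{5/3}\ge n^{8/5}\ge n^{3/2}p^{\varepsilon/10}$.
Next, put
\[
 U=np^{1/3}L^{-1/3},\qquad V=\max\{n^{7/3}p^{-1/3},\ n^{27/14}p^{-1/7}\}.
\]
The right side of \eqref{SS2} is at most $\min\{U,V\}$. We have $n^{5/3}\ge U$
for $n\ge p^{1/2}$ and $n^{5/3}\ge V$ for $n\le p^{1/2}$. So \eqref{diff}
implies \eqref{SS2} for $R-R$. If $n$ is even, then $-1\in R$ and $R+R=R-R$.
Finally, $n^{8/5}\ge U$ for $n\ge p^{5/9}$ and $n^{8/5}\ge V$ for
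$n\le p^{10/23}$, so in these ranges \eqref{sum} suffices.
\end{proof}

\noindent{\bf Remark.} In the case \eqref{window}, our bound for $|R+R|$ falls
short of \eqref{SS2} by a factor of at most $n^{1/15}$. In \cite{SS} the
sumset is said to be analogous to the difference set. With $S'=R+R$, however,
the inequality obtained there is
\[
 \sum_{s\in R-R}|S'\cap(S'-s)|\gg n^3/L,
\]
and $s$ still runs over $R-R$. The subsequent Fourier argument then bounds
from below a product of powers of $|R+R|$ and $|R-R|$, as \eqref{mixed} does.
It does not give the stated bound for $|R+R|$ alone. Similarly, although
\cite{SV} states the exponent $5/3$ for both signs, the recent table of sumset
bounds in \cite[Table 1]{CCS} records it only for even $n$, and lists $8/5$
for general $n$. By \eqref{mixed}, the missing estimate does hold whenever
$|R-R|\ll|R+R|$. We know of no proof without such a hypothesis.

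\end{document}
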